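\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\Gm}{\Gamma}
\newcommand{\dd}{{\rm d}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\D}{{\cal D}}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\bigskip
\begin{center}
{\bf Analytical Results for Dimensionally Regularized Massless\\
On-Shell Ladder Boxes with Any Number of Loops}
\vglue 1cm
Abstract
\end{center}
\noindent
The massless on-shell planar ladder with $L$ loops is studied in $d=4-2\ep$
dimensions for general $s$ and $t$. Its singularities in $\ep$ are resolved
for all $L$ at once: the diagram equals $\ep^{-2L}$ times a sum of $(L+1)^2$
recursively defined terms, each holomorphic at $\ep=0$. It follows that, for
every $w$, the coefficient of $\ep^{w-2L}$ is $4^L/L!^2$ times a polynomial
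in $L$ plus $(2L)!/L!^4$ times a rational function of $L$. The five leading
coefficients are evaluated for all $L$ in terms of harmonic polylogarithms.
The first four prove a conjecture of Cesinger, Kardos, Klann, Moch and
Schnetz, and the fifth goes beyond it. The leading power in the Regge limit is
shown to contain at most one logarithm of $t/s$, for any $L$ and to all
orders in $\ep$, once $(-t)^{-L\ep}$ is extracted.
\end{titlepage}

Off-shell ladder diagrams in four dimensions are known for any number of
rungs \cite{UD}. Their on-shell counterparts are infrared divergent, and in
dimensional regularization they have been evaluated one loop order at a time.
The double box was obtained in \cite{S2} and the triple box in \cite{S3}.
Differential equations later gave the three-loop family to any order in $\ep$
\cite{HSS} and the double box for arbitrary $d$ \cite{B2}. Four-loop results
can be found in \cite{BCDKS,B4,Chen}. Panzer \cite{Panzer} showed that ladders
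with any number of loops are accessible to recursive parametric integration.

The highest orders have been reached by Cesinger, Kardos, Klann, Moch and
Schnetz \cite{CKKMS}. They computed the five-loop ladder through its finite
part, and the ladders with six, seven and eight loops through $\ep^{-6}$,
$\ep^{-10}$ and $\ep^{-13}$. Their regularization produces $4^{L-1}(L+2)^2$
terms at $L$ loops \cite{Schnetz}. From these data they conjectured the four
leading poles for general $L$. For the highest pole, a possible route to a
proof is mentioned in \cite{Schnetz}.

Here the number of loops is kept arbitrary throughout. We derive an exact
formula, (\ref{master}), in which all poles are explicit. From it we obtain
the form (\ref{regge}) of the Regge limit and the dependence (\ref{form}) of
every Laurent coefficient on $L$. We then evaluate five coefficients, with the
result (\ref{result}), which proves the conjecture and extends it by one
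order. Two known techniques are used: loop-by-loop Feynman parametrization, as
developed for conformal integrals \cite{PSV,SD}, and regularized limits
\cite{Panzer,CKKMS,Schnetz}.

Put $-s=1$, $x=t/s>0$ and $\eta=-\ep$. Introduce dual points $X_1,\ldots,X_4$
with $X_{i,i+1}^2=0$, $X_{13}^2=1$ and $X_{24}^2=x$. In Euclidean notation the
ladder is
\begin{align}
B^{(L)}&={\rm e}^{-L\gamma_{\rm E}\eta}x^{1-L\eta}
\int\prod_{i=1}^L\frac{\dd^dY_i}{\pi^{d/2}(Y_i-X_1)^2(Y_i-X_3)^2}
\prod_{i=0}^L\frac1{(Y_i-Y_{i+1})^2}\nonumber\\
&=\sum_{w\ge0}B^{(L)}_w(x)\,\ep^{w-2L},\label{def}
\end{align}
where $Y_0=X_2$ and $Y_{L+1}=X_4$. This is the normalization of \cite{CKKMS},
and $B^{(3)}_w$ is the coefficient $c_{6-w}$ of \cite{S3}. We write
$\theta_z=z\,\partial/\partial z$ and $\zeta_n=\zeta(n)$.

To integrate over the loops, consider
\[
D_{abc}(Y)=(Y-X_2)^2+a(Y-X_1)^2+b(Y-X_3)^2+c,\qquad Q=ab+c(1+a+b).
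\]
Completing the square gives $D_{abc}=(1+a+b)(Y-\bar Y)^2+Q/(1+a+b)$. One
Feynman parameter then shows that
\[
\int\frac{\dd^dY}{\pi^{d/2}}\frac1{D_{abc}(Y)^{d-1}(Y-Y')^2}
=\frac{\Gm(1+\eta)}{\Gm(d-1)}\frac{Q^{-1-\eta}}{D_{abc}(Y')}.
\]
The power $d-1=3+2\eta$ arises if we combine $D_{a'b'c'}(Y)$, $(Y-X_1)^2$ and
$(Y-X_3)^2$ with a fourth denominator, the number $1$ raised to the power
$2\eta$. One loop therefore makes the replacement
\[
\frac1{D_{a'b'c'}}\;\longrightarrow\;\frac{\Gm(1+\eta)}{\Gm(2\eta)}
\int_{a'}^\infty\!\dd a\int_{b'}^\infty\!\dd b\int_{c'}^\infty\!\dd c\,
\frac{(c-c')^{2\eta-1}}{Q^{1+\eta}}\,\frac1{D_{abc}}.
\]
As usual, this is done off shell, and the $X_{i,i+1}^2$, which enter with
positive coefficients, are set to zero in the parametric integral. The chain
starts at $D_{000}$ and ends at $D_{abc}(X_4)=x+c$.

Accordingly, let $Q_i=Q(a_i,b_i,c_i)$ and $c_0=0$, and define
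\begin{equation}
F_L(a,b,c)=\left[\frac{\eta^2\Gm(1+\eta)}{\Gm(2\eta)}\right]^L
\int\prod_{i=1}^L\frac{\dd a_i\,\dd b_i\,\dd c_i\,(c_i-c_{i-1})^{2\eta-1}}
{Q_i^{1+\eta}}.\label{F}
\end{equation}
The domain is $0<a_1<\dots<a_L<a$, and likewise for the $b_i$ and the $c_i$.
With $F_L(c)=F_L(\infty,\infty,c)$ we have
\begin{equation}
B^{(L)}=\frac{{\rm e}^{-L\gamma_{\rm E}\eta}x^{-L\eta}}{\eta^{2L}}\,\D F_L,
\qquad \D h=\int_0^\infty\frac{x\,h(c)\,\dd c}{(x+c)^2}.\label{disp}
\end{equation}
Since $Q\ge ab$ and $Q\ge\min(1,c)(1+a)(1+b)$,
\[
Q^{-1-\eta}\le(ab)^{\eta/2-1}[\min(1,c)(1+a)(1+b)]^{-3\eta/2},
\]
so all these integrals converge for $0<\eta<1/(2L)$.

We resolve the singularities in two steps, beginning with finite $a$ and $b$.
Let $J$ be the fractional integral of order $2\eta$ in $c$,
\begin{equation}
Jh=\frac{c^{2\eta}\,\tilde h}{\Gm(1+2\eta)},\qquad
\tilde h=h(c)+2\eta\int_0^1\dd v\,(1-v)^{2\eta-1}[h(vc)-h(c)].\label{J}
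\end{equation}
Its power $J^p$ is obtained by $\eta\to p\eta$. Equation (\ref{F}) is
equivalent to $F_0=1$ and
\[
F_m=\eta^2\Gm(1+\eta)\int_0^a\!\dd a\int_0^b\!\dd b\int_0^c
Q^{-1-\eta}\,\dd_c(JF_{m-1}).
\]
Put $y=ab/(1+a+b)$, $r=y/c$ and $\xi=r/(1+r)$, so that $Q=ab/\xi$. The
integration over $c$ is then described by an operator acting on $r$ alone:
\begin{align}
Kh&=\frac{\Gm(1+\eta)}{\Gm(1-\eta)}\,y^{-2\eta}\int_0^c\xi^{1+\eta}\,\dd_c(Jh)
=K_0h-\kappa\int_0^r\frac{\dd r\,(2\eta-\theta_r)\tilde h}{r^\eta(1+r)^{1+\eta}},
\label{K}\\
K_0h&=\int_{\xi=0}^{1}h\,\dd\xi^{1-\eta},\qquad
\kappa=\frac{\Gm(1+\eta)}{\Gm(1-\eta)\Gm(1+2\eta)}.\nonumber
\end{align}
Here $K_0h$ is the value at $c=\infty$, found by letting $J$ act on
$\xi^{1+\eta}$, which is a beta integral. The integration over $a$ is
described by
\begin{equation}
M_a^{(m)}h=h|_{a\to0}+m\eta\int_0^1\dd v\,v^{m\eta-1}
\left[h(va,b,c)-h|_{a\to0}\right],\label{M}
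\end{equation}
where the limit is taken at fixed $b$ and $c$. The operator $M_b^{(m)}$ is
defined in the same way. The recursion becomes $f_0=1$ and
\begin{equation}
F_m=\frac{\Gm(1-\eta)^m(ab)^{m\eta}}{m!^2}f_m,\qquad
f_m=M_a^{(m)}M_b^{(m)}(1+a+b)^{-2\eta}Kf_{m-1}.\label{bulk}
\end{equation}

This recursion is regular at $\eta=0$. Call a smooth function $h(a,b,r)$
{\em tame} if, for every $\delta>0$, there is a disc around $\eta=0$ in which
it is holomorphic and satisfies, for all $i,j,l\ge0$,
\[
|\theta_a^i\theta_b^j\theta_r^lh|\le{\rm const}\,[(1+a)(1+b)(1+r)]^\delta
\prod_z\min(1,z)^{1/2}.
\]
The product runs over those $z\in\{a,b,r\}$ that are differentiated at least
once. A tame function approaches its limit at $z=0$ at least as fast as
$z^{1/2}$. The substitution $a\to va$ at fixed $c$ multiplies $r$ by
$v(1+a+b)/(1+va+b)\le\min(1,v(1+a))$. Hence the integrals in (\ref{J}),
(\ref{M}) and the second form of (\ref{K}) converge absolutely and uniformly
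near $\eta=0$. Differentiation under the integral sign gives the same bounds
for the result, with $\delta$ replaced by a fixed multiple of
$\delta+|\eta|$. So every $f_m$ is tame, and (\ref{bulk}) may be expanded in
$\eta$ under the integral signs.

The second step is the limit $a,b\to\infty$. Define
\[
T_0=\Gm(1+\eta)J,\qquad
T_bh=\eta\,\Gm(1+\eta)\int_0^b\!\dd b\int_0^c(b+c)^{-1-\eta}\,\dd_c(Jh),
\]
and $T_a$ by $b\to a$. For $0\le i\le j\le L$ put
$\Psi_{ij}=T_0^{L-j}T_b^{j-i}F_i$ and $\Psi_{ji}=T_0^{L-j}T_a^{j-i}F_i$.
These functions are regular at $\eta=0$ because
\begin{equation}
T_b\,b^{(k-1)\eta}h=\frac{\Gm(1-\eta)}{k}\,b^{k\eta}M_b^{(k)}Kh,\label{T}
\end{equation}
where now $r=b/c$ in $K$.

The derivative $\theta_a\Psi_{ij}$ removes the last integration over $a$. In
the kernel that is left we replace $Q$ by $a(b+c)$ if $i\le j$, and $a+c$ by
$a$ if $i>j$. The relative changes are $c(1+b)/[a(b+c)]$ and $c/a$. They are
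$O((1+c)/a)$ together with their logarithmic derivatives. The estimates of the
preceding step, applied with this extra factor, give for $a,b\ge1$ and small
complex $\eta$
\begin{equation}
\theta_a\Psi_{ij}=\eta a^{-\eta}\Psi_{i-1,j}
+O\!\left(a^{-1/2}(1+c)^{1/2}[ab(1+1/c)]^\delta\right),\label{tri}
\end{equation}
with $\Psi_{-1,j}=0$. The same holds for $\theta_b$ and after applying powers
of $\theta_c$.

This system is triangular. Integrating it shows that each $\Psi_{ij}$ is a
polynomial in $a^{-\eta}$ and $b^{-\eta}$, with coefficients holomorphic in
$\eta$, plus power-suppressed terms. Let $\Reg_a$ drop the suppressed terms
and set $a^{\eta}=1$. In each order in $\eta$ this means dropping all powers
of $\ln a$ and $1/a$. In the combination
\[
\sum_{i,j=0}^L\frac{a^{-(L-i)\eta}\,b^{-(L-j)\eta}}{(L-i)!\,(L-j)!}\,\Psi_{ij}
\]
the explicit terms of (\ref{tri}) cancel, so its polynomial part is
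independent of $a$ and $b$. For $\eta>0$ the combination tends to $F_L(c)$.
We may therefore compute $F_L(c)$ by applying $\Reg_b\Reg_a$ term by term.
The remainder in $a$ keeps its suppression under the operators (\ref{T}), so
$\Reg_a$ can be applied before them. Thus we define
\begin{equation}
e_{mm}=\Reg_af_m,\qquad e_{mk}=M_b^{(k)}Ke_{m,k-1}\quad(k>m),\qquad
C_{mk}(c)=\Reg_be_{mk},\label{face}
\end{equation}
and obtain the exact formula
\begin{equation}
B^{(L)}=\frac{{\rm e}^{-L\gamma_{\rm E}\eta}x^{-L\eta}}{\eta^{2L}\,L!^2}
\sum_{i,j=0}^L\binom Li\binom Lj\Gm(1-\eta)^k\,\Gm(1+\eta)^p\;\D J^pC_{mk}.
\label{master}
\end{equation}
From here on $m=\min(i,j)$, $k=\max(i,j)$, $n=k-m$ and $p=L-k$. By
(\ref{tri}) the integral $\D$ converges uniformly as well. Every term of the
sum is therefore holomorphic at $\eta=0$.

The Regge limit can be treated to all orders. If $Q$ in (\ref{F}) is replaced
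by $ab+c(1+\mu a+\nu b)$, a rescaling turns $F_L(c)$ into
$(\mu\nu)^{-L\eta}F_L(\mu\nu c)$. Differentiate in $\mu$ and $\nu$ at
$\mu=\nu=1$. This shows that $(\theta_c-L\eta)^2F_L$ is the integral
(\ref{F}) with the insertion
\[
\sum_{i,j=1}^L(1+\eta)(1+\eta+\delta_{ij})\,\frac{c_ia_i}{Q_i}\,\frac{c_jb_j}{Q_j}.
\]
For $i\le j$ the product of the two fractions is at most $a_ic_j/a_j\le c$,
and the case $j\le i$ is symmetric. So $(\theta_c-L\eta)^2F_L=O(c)$ as
$c\to0$ on a segment of positive $\eta$, while it is $O(c^{-\delta})$ in a
disc around $\eta=0$.

We now use the two-constants theorem. If a holomorphic function is bounded by
$b_1$ in a disc and by $b_0\le b_1$ on a segment inside it, then it is bounded
by $b_0^\omega b_1^{1-\omega}$ in the disc of half the radius. The exponent
$\omega>0$ depends on the shape of the configuration and not on its size.
Choosing $\delta<\omega$, we see that $(\theta_c-L\eta)^2F_L$ vanishes like a
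power of $c$ in every order in $\eta$. Since $\theta_x\D=\D\theta_c$,
\begin{equation}
B^{(L)}_w(x)=\alpha^{(L)}_w+\beta^{(L)}_w\ln x+o(1),\qquad x\to0,\label{regge}
\end{equation}
with constants $\alpha^{(L)}_w$ and $\beta^{(L)}_w$, for all $L$ and $w$.

Next we find the dependence on $L$. At $\eta=0$ a step of (\ref{bulk}) maps
any function $h$ to a constant $\Pi h$, and $\Pi1=1$. The higher Taylor
coefficients of a step are polynomials in $m$. The coefficient of $\eta^w$
therefore obeys
\[
f^{[w]}_m=\Pi f^{[w]}_{m-1}+g_w(m),
\]
where $g_w$ is built from lower orders and is a polynomial in $m$ by
induction. Applying $\Pi$ and summing shows that $\Pi f_m^{[w]}$ is a
polynomial. Hence so is $f_m^{[w]}=\Pi f_m^{[w]}+(1-\Pi)g_w(m)$. This includes
$m=0$, because $g_w(0)$ is a constant by (\ref{M}).

The same argument applies to (\ref{face}), except that one initial value of
$n$ may be lost in each order. So $C^{[w]}_{mk}$ is a polynomial in $m$ for
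each fixed $n$, and a single polynomial in $m$ and $k$ for $n\ge w$. The other
factors in (\ref{master}) are polynomial in $k$ and $p$ in each order.

It remains to sum polynomials against binomial coefficients. In the identity
\begin{equation}
(i+1)^{l+1}\binom L{i+1}-i^{l+1}\binom Li
=\left[(L-i)(i+1)^l-i^{l+1}\right]\binom Li\label{tel}
\end{equation}
the bracket has leading term $-2i^{l+1}$. Any polynomial times $\binom Li$ is
thus a total difference plus $\binom Li$ times a polynomial in $L$. Using this
for $i$ and then for $j$ reduces a sum over $i>j$ to
$\sum_{i>j}\binom Li\binom Lj=\frac12[4^L-\binom{2L}L]$ and to sums with fixed
$n$. The latter are given by Vandermonde's formula,
\[
\sum_m m^{\underline l}\binom Lm\binom L{m+n}=\binom{2L}L
\frac{L^{\underline l}\;L^{\underline{n+l}}}
{(2L)^{\underline l}\,(L+n)^{\underline n}},
\]
where $z^{\underline l}=z(z-1)\cdots(z-l+1)$ and the even factors of
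$(2L)^{\underline l}$ cancel against $L^{\underline l}$. We conclude that, for
every $w$ and all $L\ge1$,
\begin{equation}
B^{(L)}_w=A_L\,{\cal P}_w(L;x)+E_L\,{\cal R}_w(L;x),\qquad
A_L=\frac{4^L}{L!^2},\quad E_L=\frac{(2L)!}{L!^4},\label{form}
\end{equation}
with ${\cal P}_w$ polynomial and ${\cal R}_w$ rational in $L$. For a given $w$
they are fixed by finitely many integrals that do not depend on $L$.

We now do these integrals through $\eta^4$, and higher orders are dropped from
now on. We use harmonic polylogarithms \cite{HPL} of argument $-r$, written
for a word $\sigma$ in the letters $0$ and $1$ as
\[
H_{0\sigma}(r)=\int_0^r\frac{\dd r}{r}H_\sigma,\qquad
H_{1\sigma}(r)=-\int_0^r\frac{\dd r}{1+r}H_\sigma,
\]
with $H_\sigma=\ln^lr/l!$ if $\sigma$ consists of $l\ge0$ zeros. At large $r$,
\begin{equation}
H_\sigma(r)\to\sum_{\sigma=\sigma'\sigma''}(-1)^{z(\sigma')}
\frac{(-\ln r)^{|\sigma'|}}{|\sigma'|!}\,Z_{\sigma''},\label{asy}
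\end{equation}
where $|\sigma'|$ is the length and $z(\sigma')$ the number of zeros. The
constants $Z_\sigma$ obey the shuffle relations. They are generated by the
following values, obtained by expanding the beta integral:
\begin{gather*}
Z_0=Z_1=Z_{001}=0,\qquad Z_{01}=-\zeta_2,\qquad Z_{011}=\zeta_3,\\
Z_{0001}=Z_{0011}=-\tfrac74\zeta_4,\qquad Z_{0111}=-\zeta_4.
\end{gather*}
If $h(0)=0$, then $K_0h=\int_0^\infty(1-\xi^{1-\eta})\,\dd h$ with
$\ln\xi=H_0+H_1$. To the orders needed, this gives
\begin{equation}
\begin{gathered}
K_0H_{01}=-\zeta_2+\eta\zeta_3+\tfrac14\eta^2\zeta_4,\qquad
K_0H_{001}=-2\zeta_3+\tfrac74\eta\zeta_4,\\
K_0H_{010}=\zeta_3-\tfrac14\eta\zeta_4,\qquad K_0H_{011}=\zeta_3-\eta\zeta_4,\\
\begin{array}{c|ccccccc}
\sigma&0001&0010&0011&0100&0101&0110&0111\\ \hline
Z_\sigma/\zeta_4&-7/4&21/4&-7/4&-21/4&19/4&-5/4&-1\\
K_0H_\sigma/\zeta_4&-3&3&5/4&-7/2&7/4&-1/4&-1
\end{array}
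\end{gathered}\label{table}
\end{equation}
We also need $\kappa=1-2\zeta_2\eta^2+\dots$ and
$\tilde H_1=H_1-2\eta(H_{10}+H_{11})+\dots$. On functions that vanish as
$a\to0$ one has $M_a^{(m)}=m\eta I_a-(m\eta I_a)^2+\dots$, where
$I_a=\int_0^a\dd a/a$ at fixed $c$.

Consider (\ref{bulk}) first, and write
\[
f_m=\tau_m\,[1+u_m(a)+u_m(b)+\phi_m].
\]
Here $\tau_m$ is a constant, $u_m(0)=0$, and $\phi_m$ vanishes when $a$ or $b$
tends to zero at fixed $c$. From (\ref{K}),
\[
(1+a+b)^{-2\eta}K1=(Q/c)^{-2\eta}\left[1-2\eta^2(H_{10}+H_{11})(r)+O(\eta^3)\right].
\]
Let $\Lambda$ be this function minus its limits for $a\to0$ and for $b\to0$,
plus 1. By induction $u_m=O(\eta^2)$, while $\phi_m$ and $\tau_m-1$ are
$O(\eta^3)$. Therefore
\begin{equation}
\phi_m=m^2\eta^2I_aI_b\,(1-m\eta I_a-m\eta I_b)\,\Lambda.\label{phi}
\end{equation}
The limit $b\to0$ of (\ref{bulk}) reads
\begin{equation}
\tau_m(1+u_m)=\tau_{m-1}M_a^{(m)}(1+a)^{-2\eta}
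\left[1+u_{m-1}+K_0\phi_{m-1}|_{b=0}\right].\label{edge}
\end{equation}
Under $K_0$ the limit is taken at fixed $r$, where $\phi_m$ does not vanish.
Equation (\ref{phi}) gives
\begin{align*}
\phi_m|_{a=b=0}&=2m^2\eta^3H_{001}+2m^2\eta^4(H_{0011}-H_{0010}-2mH_{0001}),\\
K_0\phi_m|_{b=0}&=2m^2\eta^3\int_0^1\frac{\Li_2(1-v)-\zeta_2}{v\,[1-va/(1+a)]}\,\dd v+O(\eta^4)\\
&=2m^2\eta^3\left[H_{001}(a)+H_{011}(a)-2\zeta_3\right]+O(\eta^4).
\end{align*}
The first line and (\ref{table}) fix $\tau_m$, and the second suffices for
$u_m$. With $m'=m-1$ and $U_m=\Reg_au_m$, the solution of (\ref{edge}) is
\begin{align}
\tau_m&=1-\tfrac23mm'(2m-1)\zeta_3\eta^3+3m^2m'^2\zeta_4\eta^4,\nonumber\\
u_m&=2m\eta^2H_{01}+2m\eta^3(2H_{011}-H_{001})
+2m\eta^4\big[4H_{0111}+2m'H_{0101}\nonumber\\
&\quad+(m'^2+4m'-2)H_{0011}+(m'^2+1)H_{0001}\big],\nonumber\\
U_m&=-2m\zeta_2\eta^2+4m\zeta_3\eta^3-m(7m^2-19m+\tfrac{33}2)\zeta_4\eta^4.
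\label{u}
\end{align}

To find $W_m=\Reg_a\phi_m$, put $z=c/(b+c)$, $V=\ln[z(1+b)]$ and
$\bar a=a{\rm e}^{-V}$. Then
\[
Q/c=(1+b)(1+\bar a),\qquad
-(H_{10}+H_{11})(r)=\Li_2\!\left(\frac{1+z\bar a}{1+\bar a}\right)-\zeta_2.
\]
The regularized integral of the last expression over $\dd\bar a/\bar a$ is
$\Li_3(z)-\zeta_3$, as differentiation in $z$ shows. The other terms follow
from (\ref{asy}), and
\begin{align}
W_m&=-m^2\eta^3I_bV^2+\eta^4I_b\left[m^2g-m^3\left(\tfrac13V^3+2\zeta_2V-I_bV^2\right)\right],
\label{W}\\
g&=-(2V^2+4\zeta_2)H_1(b)-\tfrac23V^3+2[\Li_3(z)-\zeta_3]-2V[\Li_2(z)-\zeta_2].
\nonumber
\end{align}

The limit $b\to\infty$ produces $\ell=\ln c$ and four further functions. They
vanish at $c=0$ and are defined by
\[
\theta_c^2\,\{N,N_1,N_2\}=\frac c{1-c}\left\{\ell,\ \Li_2(1-c),\ \tfrac12\ell^2\right\},
\qquad\theta_cN_0=N.
\]
At $c=1$ we have $\{N_0,N_1,N_2\}=\{-3,\frac54,3\}\zeta_4$, and the
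combinations $h_0=N+\zeta_2\ell+2\zeta_3$ and
$h_{1,2}=\theta_cN_{1,2}-\zeta_3$ vanish. Let $R[h]$ and $S[h]$ be the
regularized integrals of $h$ from $0$ to $\infty$ over $\dd b/b$ and
$\dd b/(b+c)$. Using $z$ as the variable, with $V=\ln[c+(1-c)z]$, and
differentiating in $c$, one finds
\begin{align*}
S[V]&=\Li_2(1-c)-\tfrac12\ell^2,& S[V^2]&=2h_0+2h_2-\tfrac13\ell^3,\\
S[V\ln z]&=h_0+h_1+h_2-\tfrac13\ell^3,& S[V\ln(1-z)]&=h_0+h_1-\zeta_2\ell.
\end{align*}
The constants are fixed by $V=0$ at $c=1$. Also $S[1]=-\ell$ and
$\ell\,\Li_2(1-c)=h_0+2h_2$. The integrals $R$ satisfy
\begin{gather*}
\theta_cR[V^l]=lS[V^{l-1}],\qquad
\theta_cR[I_bV^2]=-2S[V(\ell+\ln(1-z)-\ln z)],\\
\theta_cR[g]=2S[V^2-2V\ln z+V\ln(1-z)+\zeta_2].
\end{gather*}
They vanish at $c=1$, except for
$R[g]=-2(\zeta_2Z_{01}+Z_{0110}+Z_{0111})=\frac{19}2\zeta_4$. Integration
gives $R[I_bV^2]=\frac1{12}\ell^4-2\zeta_3\ell-2N_0-2N_2$ and
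\begin{align}
\Reg_bW_m={}&m^2\eta^3\left(\tfrac13\ell^3-2h_0\right)
+m^3\eta^4\left(\tfrac16\ell^4-4\zeta_3\ell-4N_0-4N_2\right)\nonumber\\
&+m^2\eta^4\left(\tfrac16\ell^4-\zeta_2\ell^2+6\zeta_3\ell+18\zeta_4+2N_0-2N_1\right).
\label{RW}
\end{align}

The recursion (\ref{face}) is linear, so we follow the three parts of
$e_{mm}/\tau_m=(1+U_m)+u_m(b)+W_m$ separately. A constant 1 at level $m$
becomes $\lambda_m\cdots\lambda_{k-1}[1+q_k(r)]$ at level $k$, where
$q_k(0)=0$ and $\lambda_k=K_0(1+q_k)$. Put $k_l=k-l$ if $k-l>m$, and $k_l=0$
otherwise. Inserting the lower orders into (\ref{K}) and using (\ref{table}),
we get
\begin{align}
q_k={}&2k_0\eta^2H_{01}-2k_0\eta^3\left[k_0H_{001}+H_{010}+(k_1-1)H_{011}\right]\nonumber\\
&+2k_0\eta^4\big[k_0^2H_{0001}+k_0H_{0010}+k_0(k_1-1)H_{0011}+H_{0100}\nonumber\\
&\qquad+(k_1^2+3k_1-1)H_{0101}+(4k_1-1)H_{0110}\nonumber\\
&\qquad+(k_1k_2-k_1+1)H_{0111}+2(k_1-1)\zeta_2H_{01}\big],\nonumber\\
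\lambda_k={}&1-2k_0\zeta_2\eta^2+2k_0(1+2k_0-k_1)\zeta_3\eta^3\nonumber\\
&+\tfrac12k_0(5k_0k_1+7k_1^2-4k_1k_2+5k_1-12k_0^2-6)\zeta_4\eta^4.\label{q}
\end{align}

The part $u_m(b)$ gains a factor $\eta$ in each step. After one step, with
$k=m+1$, it is
\[
2mk\left\{\eta^3H_{001}(b)+\eta^4\left(2H_{0011}(b)-(k+1)H_{0001}(b)
+2I_b[H_{01}(b)\ln z]\right)\right\}.
\]
After two steps it is $2m(m+1)(m+2)\eta^4H_{0001}(b)$. We have
$R[H_{01}(b)\ln z]=-N_0-\frac74\zeta_4$, because $\theta_c^2$ of this integral
is $\zeta_2-\Li_2(1-c)$ and its limit at $c=0$ is $Z_{0001}$.

For the part $W_m$ we first take $b\to0$ at fixed $r$ in (\ref{W}):
\begin{align*}
W_m|_{b=0}={}&-2m^2\eta^3H_{011}+2m^2\eta^4(H_{0101}+H_{0110}+\zeta_2H_{01})\\
&+2m^3\eta^4(H_{0011}-H_{0111}-\zeta_2H_{01}).
\end{align*}
The operator $K_0$ maps this to
$\chi_m=-2m^2\zeta_3\eta^3+\frac{19}2m^3\zeta_4\eta^4$. One step thus gives
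$\chi_m+2m^2(m+1)\eta^4I_b(K\Xi+\zeta_3)$, where $\Xi=-\frac12I_bV^2$ and $K$
is taken at $\eta=0$. At $b=0$ we have $K\Xi+\zeta_3=H_{111}$. All later steps
therefore give the constant $\chi_m-2m^2(m+1)\zeta_4\eta^4$. For $n=1$ we need
\[
\Omega=R[K\Xi+\zeta_3]=-\tfrac1{24}\ell^4-\tfrac{11}4\zeta_4-N_1+N_2.
\]
Its derivative follows from $\theta_c\Omega=S[V(\ell-\ln z)]$. To fix the
constant, note that $K\Xi-\Xi$ is power-suppressed for $b\gg c$. As $c\to0$ it
can thus be replaced by its value at $b=0$ and fixed $r$, so that
$\Omega-R[\Xi]$ behaves as
$\Reg_b(H_{0111}+H_{0011})=-\zeta_3\ell-\frac{11}4\zeta_4$.

Collecting the three parts, we have
\begin{equation}
C_{mk}=\tau_m\left[(1+U_m)\lambda_m\cdots\lambda_{k-1}(1+\Reg_bq_k)+\Delta_n\right],
\label{C}
\end{equation}
where $\Reg_bq_k$ is given by (\ref{asy}) with $-\ln r=\ell$, and
\begin{align*}
\Delta_0&=U_m+\Reg_bW_m,\\
\Delta_1&=\chi_m+m(m+1)\eta^4\left[\tfrac72(m-2)\zeta_4-4N_0+2m\Omega\right],\\
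\Delta_n&=\chi_m-m(m+1)\zeta_4\eta^4\left[2m+\tfrac72(m+2)\delta_{n2}\right],\qquad n\ge2.
\end{align*}
Each $C_{mk}$ is a polynomial in $\ell$ plus a combination of $N$, $N_0$,
$N_1$ and $N_2$. We insert these two contributions into (\ref{master}) in
turn.

On the polynomials we use
$\D J^pc^\rho=\Gm(1+\rho)\Gm(1-\rho-2p\eta)\,x^{\rho+2p\eta}$. The other
contribution vanishes at $x=0$, so by (\ref{regge}) all powers of $H_0=\ln x$
above the first cancel in the sum. We omit them. Let $P$ denote the factor
that multiplies $\binom Li\binom Lj/(\eta^{2L}L!^2)$. For $n\ge3$, equations
(\ref{u}), (\ref{q}) and (\ref{C}) give
\begin{align}
\ln P={}&\zeta_2\eta^2\left[\tfrac12L+2p^2-k^2-3k+m^2-m\right]\nonumber\\
&+\zeta_3\eta^3\left[\tfrac83p^3+\tfrac23k^3+3k^2+3k-4kL-\tfrac13L-2m^3-m^2+3m\right]\nonumber\\
&+\zeta_4\eta^4\big[\tfrac14L+4p^4-\tfrac12(k^4+k^3+9k^2+56k)-2kp(5k+11p+16)\nonumber\\
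&\qquad\quad+\tfrac12m(m-1)(7m^2-2m+31)\big]\nonumber\\
&+\eta H_0\big[L-2k-2k(k+2+2p)\zeta_2\eta^2\nonumber\\
&\qquad\quad+2k(k^2-1-6p-4p^2)\zeta_3\eta^3\big].\label{P}
\end{align}
This also holds for $n=2$. There the deviations of the $\lambda$'s, of $q_k$
and of $\Delta_2$ are $-2$, $\frac{11}2$ and $-\frac72$ times
$m(m+1)(m+2)\zeta_4\eta^4$, and they cancel. For $n=1$ and $n=0$ the following
terms must be added to the $P$ defined by (\ref{P}):
\begin{align}
\delta P_1={}&-mk\left[2\zeta_2\eta^3H_0+(14L+19)\zeta_4\eta^4
+2(2L-k)\zeta_3\eta^4H_0\right],\nonumber\\
\delta P_0={}&2m\eta^3\left[(1+2p)\zeta_3+(m+2+2p)\zeta_2H_0\right]\nonumber\\
&+m\eta^4\left(\tfrac{21}2+29m-8m^2+32p+14mp+22p^2\right)\zeta_4\nonumber\\
&+2m\eta^4\left(1+2m-3m^2+7p+6p^2\right)\zeta_3H_0.\label{dP}
\end{align}

Write $\langle\cdots\rangle$ for the sum with weight $\binom Li\binom Lj$, and
put $\bar k=k-L/2$ and $\bar m=m-L/2$. The sum is invariant under
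$\bar k\leftrightarrow-\bar m$. Its even moments are those of two independent
binomial variables, and the odd ones follow from (\ref{tel}). With
$\beta=\binom{2L}L/(2L-1)$,
\begin{gather*}
\langle1,\ \bar k^2,\ \bar k^4,\ \bar k^2\bar m^2\rangle
=4^L\left\{1,\ \frac L4,\ \frac{L(3L-2)}{16},\ \frac{L^2}{16}\right\},\qquad
\langle\bar k\bar m\rangle=\langle\bar k\bar m^3\rangle=0,\\
\langle\bar k,\ \bar k^3,\ \bar k\bar m^2\rangle
=\beta\left\{\frac{L(2L-1)}2,\ \frac{L^2(5L-4)}8,\ \frac{L^3}8\right\}.
\end{gather*}
The terms with $n=1$ occur twice. They are moved to the diagonal by
$(m+1)\binom L{m+1}=(L-m)\binom Lm$. On the diagonal, the symmetry
$m\leftrightarrow p$ leaves only
\[
\sum_m\binom Lm^2=(2L-1)\beta,\qquad\sum_m\binom Lm^2mp=\tfrac12L^2(L-1)\beta.
\]
Finally, $L^3\beta=2L!^2E_{L-1}$.

For the remaining contribution, (\ref{J}) gives
\[
\Gm(1+2p\eta)J^pN=N+2p\eta(N_0-N_1+2N_2)+O(\eta^2).
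\]
The same diagonal sums then reduce its total in $\eta^{2L}B^{(L)}$ to
\[
-2E_{L-1}\,x^{-L\eta}\,\D\left\{\eta^3N
+\eta^4\left[(2L+3-4/L)N_0+N_1+2LN_2\right]\right\}.
\]
Put $G=\D N$ and $G_l=\D N_l$. These functions vanish at $x=0$. They are
determined by $\theta_x\D h=\int_0^\infty\dd c\,x\,\theta_c^2h/[c(x+c)]$ and
\[
\int_0^\infty\frac{\{\ell,\ \Li_2(1-c),\ \frac12\ell^2\}}{(1-c)(x+c)}\,\dd c
=-\frac{\{H_{00}+3\zeta_2,\ G+\zeta_2H_0-\zeta_3,\ H_{000}+\zeta_2H_0\}}{1+x},
\]
where now $H_\sigma=H_\sigma(x)$. Explicitly,
\begin{align*}
G&=H_{100}+3\zeta_2H_1,&G_1&=H_{1100}+3\zeta_2H_{11}+\zeta_2H_{10}-\zeta_3H_1,\\
G_0&=H_{0100}+3\zeta_2H_{01},&G_2&=H_{1000}+\zeta_2H_{10}.
\end{align*}
The factor $x^{-L\eta}$ is expanded with the help of $H_0G=G_0+3G_2$.

Adding the two contributions and returning to $\ep=-\eta$, we find for every
$L\ge1$
\begin{align}
B^{(L)}_0={}&A_L,\qquad B^{(L)}_1=LE_LH_0,\nonumber\\
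B^{(L)}_2={}&\left[\tfrac12L(L-2)A_L-L(2L+1)E_L\right]\zeta_2,\nonumber\\
B^{(L)}_3={}&E_{L-1}\left[2G+\frac{2L^2-2L-1}{L}\zeta_2H_0
-\frac{2(2L^2-1)}{L^2}\zeta_3\right]\nonumber\\
&-\frac{L(L^2-6L+19)}6A_L\zeta_3,\nonumber\\
B^{(L)}_4={}&E_{L-1}\bigg[2LG_2-2G_1-\frac{2(L-1)(L+4)}LG_0
-\frac{2(L^3+L^2+4L+1)}{3L}\zeta_3H_0\nonumber\\
&\qquad\quad-\frac{36L^4+6L^3+16L^2-57L-4}{2L^2}\zeta_4\bigg]\nonumber\\
&+\frac{L(12L^3-2L^2+80L-137)}{16}A_L\zeta_4,\label{result}
\end{align}
with $A_L=4^L/L!^2$ and $E_L=(2L)!/L!^4$.

The first four coefficients are the conjectured formulae (A.3)--(A.6) of
\cite{CKKMS}, where each of our letters 1 is written as $-1$ with a change of
sign. That conjecture is therefore proved. To our knowledge no formula for
$B_4^{(L)}$ has been proposed before, and the computations of \cite{CKKMS}
reach this coefficient only for $L\le7$.

No fixed-order result was used as input, so the known ladders provide checks.
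For $L=1$ and $L=2$, $B_4^{(L)}$ agrees with the box and the double box
\cite{S2,CKKMS}, including the constants $-41\pi^4/360$ and $-29\pi^4/30$. For
$L=3$,
\[
B^{(3)}_4=9G_2-3G_1-14G_0-\frac{49}3\zeta_3H_0-\frac{1411}{1080}\pi^4.
\]
After the trailing zeros are extracted, this is the coefficient $c_2$ of
\cite{S3}. The coefficients $c_6,\ldots,c_3$ are reproduced as well.

We have evaluated the coefficients only for $w\le4$. The higher ones,
including the finite parts beyond five loops, are given by (\ref{master}) as
convergent integrals but have not been reduced to polylogarithms here. By
(\ref{form}), each further order requires a single finite calculation, which
then covers all numbers of loops.

\end{document}
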